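\documentclass[11pt]{article}

\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator{\rc}{rc}
\DeclareMathOperator{\conv}{conv}
\newcommand{\STSP}{\mathrm{STSP}}
\newcommand{\ATSP}{\mathrm{ATSP}}
\newcommand{\CONN}{\mathrm{CONN}}
\newcommand{\SPT}{\mathrm{SPT}}
\newcommand{\ARB}{\mathrm{ARB}}
\newcommand{\FORESTS}{\mathrm{FORESTS}}
\newcommand{\BRANCH}{\mathrm{BRANCH}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title{A Short Proof of Lower Bounds on the Sizes of\\
Integer Programs Without Additional Variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $X$ be a set of $0/1$-vectors. Its relaxation complexity is the minimum
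number of facets of a polyhedron that contains $X$ and no further integer
point. Kaibel and Weltge proved that this number is $2^{\Theta(n)}$ for the
hamiltonian cycles on $n$ nodes, directed or undirected, and likewise for
connected spanning subgraphs, spanning trees, forests, arborescences and
branchings. We give a proof of a few lines that does not use hiding sets: if
the nodes are dealt at random to two cycles, then every further pair of nodes
at least halves the chance of violating a given valid inequality. By dealing
more nodes at a time, we also sharpen the result to $2^{n-o(n)}$ for all these
sets.
\end{abstract}

\section{Introduction}

A combinatorial optimization problem over subsets $F$ of a finite set $E$
becomes an integer program once the characteristic vectors
$\chi(F)\in\{0,1\}^E$ of its feasible solutions are described as the integer
solutions of a linear system. For the set $\STSP_n$ of characteristic vectors
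of hamiltonian cycles (\emph{tours}) in the complete graph $(V_n,E_n)$ on $n$
nodes, the classical description is that of Dantzig, Fulkerson and
Johnson~\cite{DFJ54}:
\begin{equation}\label{eq:dfj}
  0\le x\le 1,\qquad
  x(\delta(v))=2\quad(v\in V_n),\qquad
  x(\delta(S))\ge 2\quad(\emptyset\ne S\subsetneq V_n).
\end{equation}
It has one inequality for each cut, and it is natural to ask whether a much
smaller system in the same variables has the same integer solutions.

Following Kaibel and Weltge~\cite{KW15}, a \emph{relaxation} for
$X\subseteq\{0,1\}^d$ is a polyhedron $R\subseteq\R^d$ with $R\cap\Z^d=X$, and
the \emph{relaxation complexity} $\rc(X)$ is the minimum number of facets of
such a polyhedron. Arbitrary real coefficients are allowed. The main theorem
of~\cite{KW15} states that $\rc(\STSP_n)=2^{\Theta(n)}$, and that the same
holds for the set $\ATSP_n$ of directed tours. It has companions for spanning
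trees and for other sets defined by connectivity or acyclicity.

The proof in~\cite{KW15} extends an argument of Jeroslow~\cite{Jeroslow75} on
binary vectors of even weight. It exhibits a large \emph{hiding set}, that is,
a set of infeasible integer points in the affine hull of $X$ such that the
segment between any two of them meets $\conv(X)$. To this end, certain
subgraphs of a graph with two rows of nodes are indexed by binary vectors, the
tours among them are recognized by a parity criterion, and the sum of any two
of the others is rewritten as a sum of two tours. For even $n$ this gives the
bound $2^{n/2-2}$, and the graph is modified for odd $n$. Later work on
relaxation complexity, such as~\cite{AHS21,AHS22,AKW26}, deals with its
computation and with other sets. We know of no other proof of the theorem, and
of no better base than $\sqrt2$.

Here we test one inequality against one random pair of cycles. If the pair
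violates the inequality, then it must be heavier than each tour obtained from
it by exchanging two arcs. This amounts to winning $\lfloor n/2\rfloor-1$
comparisons in a row, and by symmetry each is won with probability at most
$1/2$. The proof needs no hiding set, no relation between different infeasible
points, no parity criterion and no knowledge of the affine hull, and it is the
same for even and odd $n$.

Two ingredients are not new. The exchange is the classical patching step, see
Karp~\cite{Karp79}. It is also the bit flip of~\cite{KW15}, and our two cycles
run along two rows of nodes as theirs do. Averaging over infeasible points is
the usual fractional covering bound, which was studied for relaxation
complexity by Averkov, Hojny and Schymura~\cite{AHS22}. What we add is that,
for a random order of the nodes, the required estimate follows from symmetry
alone. This way of arguing also yields the correct base of the exponential,
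which is~$2$.

Section~\ref{sec:basics} fixes notation and records the standard upper bounds
and the averaging bound. Section~\ref{sec:lower} proves the theorem of Kaibel
and Weltge and its companions on connectivity and acyclicity. (Their separate
results on the cube, on distinctness and on parity are not our subject.)
Section~\ref{sec:base}, on which nothing before it depends, proves the sharper
bound and ends with two questions.

\section{Basic Observations}\label{sec:basics}

Let $n\ge6$ throughout. We write $\CONN_n$, $\SPT_n$ and $\FORESTS_n$ for the
sets of characteristic vectors of connected spanning subgraphs, spanning trees
and forests in the complete graph on $V_n$, and $\ARB_n$ and $\BRANCH_n$ for
those of spanning arborescences and branchings in the complete directed graph.
In each case there are at most $n^2$ variables. We use directed language for
both kinds of graphs: in the undirected case the arc $(u,w)$ stands for the
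edge $\{u,w\}$. The corresponding entry of a vector $c$ is denoted by
$c(u,w)$.

\begin{proposition}\label{prop:upper}
Each of $\STSP_n$, $\ATSP_n$, $\CONN_n$, $\SPT_n$, $\FORESTS_n$, $\ARB_n$ and
$\BRANCH_n$ has relaxation complexity at most $2^n+O(n^2)$.
\end{proposition}

\begin{proof}
Use the textbook systems, each including $0\le x\le1$. For $\STSP_n$ this
is~\eqref{eq:dfj}. For $\ATSP_n$, require in- and out-degree one at each node
and at least one arc leaving each nonempty proper node set. For $\CONN_n$,
require at least one edge leaving each such set. For $\FORESTS_n$, allow at
most $|S|-1$ edges inside each nonempty $S\subseteq V_n$. For $\BRANCH_n$, do
the same with arcs and bound the in-degrees by one. For $\SPT_n$ and $\ARB_n$,
require in addition that the variables sum to $n-1$.
\end{proof}

\begin{proposition}\label{prop:average}
Let $\emptyset\ne X\subseteq\{0,1\}^d$ and let $z$ be a random point of
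$\{0,1\}^d\setminus X$, with any distribution. If every linear inequality
valid for $X$ is violated by $z$ with probability at most $p$, then
$\rc(X)\ge 1/p-2d$.
\end{proposition}

\begin{proof}
A relaxation with $\rc(X)$ facets is described by $\rc(X)$ inequalities and at
most $d$ equations, hence by at most $\rc(X)+2d$ inequalities. All of them are
valid for $X$, and $z$ always violates one of them. Thus
$(\rc(X)+2d)\,p\ge1$.
\end{proof}

\section{Lower Bounds}\label{sec:lower}

\subsection{STSP \& ATSP}

\begin{theorem}[Kaibel and Weltge~\cite{KW15}]\label{thm:tsp}
Both $\rc(\STSP_n)$ and $\rc(\ATSP_n)$ are $2^{\Theta(n)}$.
\end{theorem}

\begin{proof}
Let $v_1,\dots,v_n$ be a uniformly random order of the nodes, and let $F$
consist of the two cycles $(v_1,v_3,v_5,\dots)$ and $(v_2,v_4,v_6,\dots)$.
Then $F$ is not a tour, but it becomes one if an arc $(a,a')$ of the first
cycle and an arc $(b,b')$ of the second are exchanged for $(a,b')$ and
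$(b,a')$, see Fig.~\ref{fig:exchange}. Hence, if $\chi(F)$ violates a given
inequality $\langle c,x\rangle\le\gamma$ that is valid for all tours, every
such exchange strictly decreases the left-hand side. In particular,
\begin{equation}\label{eq:win}
  c(v_k,v_{k+2})+c(v_{k+1},v_{k+3})\;>\;c(v_k,v_{k+3})+c(v_{k+1},v_{k+2})
\end{equation}
then holds for each of the $\lfloor n/2\rfloor-1$ odd indices $k\le n-3$.

Reveal the nodes two at a time. Given $v_1,\dots,v_{k+1}$,
inequality~\eqref{eq:win} has probability at most $1/2$, because interchanging
$v_{k+2}$ and $v_{k+3}$ interchanges its two sides. So $\chi(F)$ violates
$\langle c,x\rangle\le\gamma$ with probability at most
$2^{-(\lfloor n/2\rfloor-1)}$. By Propositions~\ref{prop:average}
and~\ref{prop:upper}, the relaxation complexity lies between
$2^{\lfloor n/2\rfloor-1}-2n^2$ and $2^n+O(n^2)$.
\end{proof}

\begin{figure}[ht]
\centering
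\begin{tikzpicture}[xscale=1.8,yscale=1.3,
  vertex/.style={draw,circle,inner sep=1.5pt},
  arc/.style={->,thick}]
  \foreach \i/\x in {1/0,3/1,5/2,7/3,9/4}
    \node[vertex] (v\i) at (\x,1) {$v_{\i}$};
  \foreach \i/\x in {2/0,4/1,6/2,8/3}
    \node[vertex] (v\i) at (\x,0) {$v_{\i}$};
  \foreach \i/\j in {1/3,3/5,5/7,7/9,2/4,4/6,6/8}
    \draw[arc] (v\i) -- (v\j);
  \draw[arc] (v9) to[bend right=28] (v1);
  \draw[arc] (v8) to[bend left=32] (v2);
  \draw[arc,dashed] (v3) -- (v6);
  \draw[arc,dashed] (v4) -- (v5);
\end{tikzpicture}
\caption{The set $F$ for $n=9$. Exchanging $(v_3,v_5)$ and $(v_4,v_6)$ for the
dashed arcs gives a tour.}
\label{fig:exchange}
\end{figure}

\begin{remark}
The term $2n^2$, which accounts for equations, does not affect the theorem and
can in fact be dropped. Suppose that $\langle c,x\rangle=\gamma$ for all
tours, and let $g_k$ be the left side of~\eqref{eq:win} minus the right side.
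Then $g_1=g_3=\langle c,\chi(F)\rangle-\gamma$ for every order. Interchanging
$v_5$ and $v_6$ preserves $g_1$ and negates $g_3$, so both vanish. Thus
$\chi(F)$ satisfies all equations of a relaxation, and the lower bound becomes
$2^{\lfloor n/2\rfloor-1}$ for every $n\ge6$.
\end{remark}

\subsection{Connected Sets, Branchings and Forests}

The other five sets need no new estimate.

\begin{theorem}[Kaibel and Weltge~\cite{KW15}]\label{thm:trees}
Each of $\CONN_n$, $\SPT_n$, $\FORESTS_n$, $\ARB_n$ and $\BRANCH_n$ has
relaxation complexity $2^{\Theta(n)}$.
\end{theorem}

\begin{proof}
The proof of Theorem~\ref{thm:tsp} uses only that $F$ is infeasible and that
the exchanges in~\eqref{eq:win} make it feasible. This is true for $\CONN_n$.
For the other four sets, delete from $F$ the arc entering $v_1$, which takes
part in none of these exchanges. What remains is infeasible, as it contains
the second cycle. Each of the exchanges turns it into a hamiltonian path
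starting at $v_1$, which is feasible.
\end{proof}

Since the estimate holds for each fixed choice of $v_1$, the same proof
applies to arborescences with a prescribed root.

\section{The Base of the Exponential}\label{sec:base}

So far we have gained a factor of $2$ for every two nodes. To gain almost a
factor of $2$ for every node, we grow each cycle along $t$ paths at once and
compare each new arc of the first cycle with each new arc of the second. The
following lemma bounds the chance of winning all $t^2$ comparisons. The
symmetrization in its proof is a known device; it underlies the H\"older-type
inequality for complete bipartite graphs, see Hatami~\cite{Hatami10}. We write
$[t]=\{1,\dots,t\}$.

\begin{lemma}\label{lem:comparisons}
Let $W$ be a nonempty finite set and $f_{ij}\colon W\to\R$ for $i,j\in[t]$.
If $a_1,\dots,a_t,b_1,\dots,b_t$ are drawn independently and uniformly from
$W$, then
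\[
  \Pr\big[\,f_{ij}(a_i)>f_{ij}(b_j)\text{ for all }i,j\in[t]\,\big]
  \le\binom{2t}{t}^{-1}.
\]
\end{lemma}

\begin{proof}
For fixed $b=(b_1,\dots,b_t)$, let $p_i(b)$ be the probability that a uniform
$a\in W$ satisfies $f_{ij}(a)>f_{ij}(b_j)$ for all $j$. By independence and
the inequality of arithmetic and geometric means, the probability in question
equals
\[
  \E\Big[\prod_{i=1}^t p_i(b)\Big]
  \le\frac1t\sum_{i=1}^t\E\big[p_i(b)^t\big].
\]
Here $\E[p_i(b)^t]$ is the probability in question for the array obtained from
$(f_{ij})$ by replacing every row by row $i$. So we can replace all rows by a
suitable one of them without decreasing the probability. Fixing
$a_1,\dots,a_t$ instead of $b$, we can then do the same with the columns.

We may therefore assume that all $f_{ij}$ equal one function $f$. For each
choice of $t$ of the $2t$ draws, consider the event that $f$ is strictly
larger on every chosen draw than on every other draw. These $\binom{2t}{t}$
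events are disjoint and equally likely, and ours is one of them.
\end{proof}

\begin{theorem}\label{thm:sharp}
For each of the seven sets $X_n$ in Proposition~\ref{prop:upper},
\[
  2^{\,n-O(\sqrt n\log n)}\le\rc(X_n)\le 2^n+O(n^2).
\]
\end{theorem}

\begin{proof}
Only the lower bound remains to be shown. Put $t:=\lfloor\sqrt n\rfloor$ and
$q:=\lfloor n/(2t)\rfloor\ge1$. For an order $v_1,\dots,v_n$ of the nodes,
consider the paths $P_i:=(v_i,v_{i+2t},v_{i+4t},\dots)$ for $i\in[2t]$. Join
$P_1,P_3,\dots,P_{2t-1}$ end to start into one cycle, and
$P_2,P_4,\dots,P_{2t}$ into another. For the four acyclic sets, delete the arc
entering $v_1$ as before. The characteristic vector $z$ of the result is not
in $X_n$.

Fix an inequality $\langle c,x\rangle\le\gamma$ valid for $X_n$, and suppose
that $z$ violates it. If $k$ is odd, $\ell$ is even and $k,\ell\le n-2t$, then
the exchange of $(v_k,v_{k+2t})$ and $(v_\ell,v_{\ell+2t})$ leads to a point
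of $X_n$. Hence
\begin{equation}\label{eq:win-all}
  f_{k\ell}(v_{k+2t})>f_{k\ell}(v_{\ell+2t}),
  \qquad\text{where } f_{k\ell}(u):=c(v_k,u)-c(v_\ell,u).
\end{equation}

To count the orders satisfying~\eqref{eq:win-all}, cut the first $2tq$
positions into $q$ consecutive blocks of length $2t$, and put $N_j:=n-2tj$.
The first block can be filled in at most $n^{2t}$ ways. Suppose that $j$
blocks have been filled, where $1\le j<q$, and let $W$ be the set of the $N_j$
unused nodes. The $t$ odd positions $k$ and the $t$ even positions $\ell$ of
block $j$ determine $t^2$ functions $f_{k\ell}$ on $W$. By
Lemma~\ref{lem:comparisons}, at most $N_j^{2t}\binom{2t}{t}^{-1}$ fillings of
block $j+1$ from $W$ satisfy~\eqref{eq:win-all}, even if repeated nodes are
allowed. The positions after block $q$ can be filled in $N_q!$ ways. Since
$N_j^{2t}\le N_{j-1}!/N_j!$, we have
\[
  N_q!\prod_{j=1}^{q-1}N_j^{2t}\le N_q!\,\frac{n!}{N_{q-1}!}\le n!\,.
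\]
For a uniformly random order, $z$ thus violates the inequality with
probability at most $p:=n^{2t}\binom{2t}{t}^{-(q-1)}$. From
$\binom{2t}{t}\ge 2^{2t}/(2t+1)\ge 2^{2t}/n$ and $2t(q-1)\ge n-4t$ we obtain
\[
  1/p\ge 2^{\,n-4t}\,n^{-(2t+q)}.
\]
As $t$ and $q$ are $O(\sqrt n)$, Proposition~\ref{prop:average} completes the
proof.
\end{proof}

In particular, the size of the formulation~\eqref{eq:dfj} is optimal up to a
factor of $2^{o(n)}$. We leave two questions open.
\begin{enumerate}
  \item Is $\rc(\STSP_n)=\Theta(2^n)$?
  \item Does $\STSP_n$ have a hiding set of size $2^{n-o(n)}$?
\end{enumerate}

\end{document}
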